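\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{asE}{Assumption E}
\newtheorem*{asV}{Assumption V}
\newtheorem*{asM}{Assumption M}
\newtheorem*{asI}{Assumption I}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Nonlocal-to-Local Limit\\ for Slow and Fast Diffusion}
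\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craig, Jacobs, and Turanova proved that a nonlocal approximation of nonlinear diffusion converges for a general convex internal energy, including those of fast diffusion and height constrained transport. We give a short, self-contained proof of their theorem, with the same hypotheses and the same scaling of the parameters. Up to a vanishing error, the quantity that diffuses is the convolution of the nonlocal flux with the Newtonian kernel. Its compactness then follows from a scaling identity, and its limit is identified by comparison with constants. The dual Sobolev energies, fractional interpolation inequalities, and epi-convergence used in the original proof are not needed.
\end{abstract}

\section{Introduction}

Slow, linear, and fast diffusion are instances of a single equation. Given a convex internal energy density $f$ with conjugate $f^*$, and a velocity field $v$, it reads
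\begin{equation}\tag{PDE}\label{PDE}
\partial_t\rho-\nabla\cdot(\nabla f^*(p)+\rho v)=0,\qquad p\in\partial f(\rho),\qquad \rho(0)=\rho^0 .
\end{equation}
The model cases are
\begin{itemize}
\item the porous medium and fast diffusion equations, $f(a)=a^m/(m-1)$ with $\frac{d}{d+2}<m\neq1$;
\item the heat equation, $f(a)=a\log a-a$;
\item transport under the constraint $\rho\le1$, where $f=0$ on $[0,1]$ and $f=+\infty$ elsewhere.
\end{itemize}

Deterministic particle methods replace \eqref{PDE} by a continuity equation with a Lipschitz velocity. Craig, Jacobs, and Turanova \cite{CJT} found a replacement that works for all of these examples at once. Let $\vp_\ep$ be a mollifier, let $\delta=\delta(\ep)>0$ tend to zero with $\ep$, and let ${}^\delta f$ be the Moreau-Yosida regularization of $f$. Set
\[
f_\ep(a)=\frac\delta2a^2+{}^\delta f(a)-{}^\delta f(0)\quad(a\ge0),\qquad \F_\ep(\rho)=\int_\Rd f_\ep(\vp_\ep*\rho).
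\]
Their approximation is the Wasserstein gradient flow of $\F_\ep$ with an added drift:
\begin{equation}\tag{${\rm PDE}_\ep$}\label{PDEep}
\partial_t\rho_\ep-\nabla\cdot\big(\rho_\ep(\nabla p_\ep+v_\ep)\big)=0,\qquad p_\ep=\vp_\ep*f_\ep'(\vp_\ep*\rho_\ep),\qquad\rho_\ep(0)=\rho^0_\ep .
\end{equation}
The main theorem of \cite{CJT} says that solutions of \eqref{PDEep} converge to a solution of \eqref{PDE}. The purpose of this paper is to prove that theorem by a shorter and more elementary argument. No result of \cite{CJT} is assumed.

\subsection{Main result}

The hypotheses are those of \cite{CJT}. Write $M_2(\rho)=\int|x|^2\,d\rho$ and $\Ent(\rho)=\int\rho\log\rho$, with $\Ent(\rho)=+\infty$ if $\rho$ has no density.

\begin{asE}[Energy density]
The function $f:\R\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, $f(0)=0$, and $\dom f$ is a subset of $[0,+\infty)$ with nonempty interior. For some increasing concave $H:[0,+\infty)\to[0,+\infty)$ with $H(0)=0$, and all $\nu\ge0$ with $(1+|x|^2)\nu\in L^1(\Rd)$,
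\begin{equation}\label{eq:coercive}
\int_\Rd f(\nu)\ge-H\Big(\int_\Rd(1+|x|^2)\nu\Big).
\end{equation}
\end{asE}

\begin{asV}[Velocity field]
The field $v$ lies in $L^1_\loc([0,+\infty);W^{1,1}_\loc(\Rd))$, and the quotient $(|v|^2+(\nabla\cdot v)_+)/(1+|x|^2)$ lies in $L^1_\loc([0,+\infty);L^\infty(\Rd))$.
\end{asV}

\begin{asM}[Mollifier]
We have $\vp_\ep=\ep^{-d}\vp(\cdot/\ep)$ for an even probability density $\vp\in C^2(\Rd)$ such that $\vp,\nabla\vp,D^2\vp\in L^1\cap L^\infty$ and $\vp(x)\le C_\vp|x|^{-r}$, where $r>\max\{d,2\}$.
\end{asM}

\begin{asI}[Initial data]
The measure $\rho^0\in\PP_2(\Rd)$ has $\Ent(\rho^0)<+\infty$ and $\int f(\rho^0)<+\infty$.
\end{asI}

\begin{defn}[Well-prepared]
Families $\rho^0_\ep\in\PP_2(\Rd)\cap C_c^\infty(\Rd)$ and $v_\ep\in C_c^\infty([0,+\infty)\times\Rd)$, $\ep\in(0,1)$, are \emph{well-prepared} if $\rho^0_\ep\to\rho^0$ in $W_2$, $v_\ep\to v$ in $L^1_\loc([0,+\infty)\times\Rd)$, and, for each $T>0$,
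\begin{equation}\label{eq:data}
\sup_\ep\Big(\F_\ep(\rho^0_\ep)+\Ent(\rho^0_\ep)+M_2(\rho^0_\ep)+\int_0^TV_\ep\Big)<+\infty,\quad
V_\ep(t):=\Big\lVert\frac{|v_\ep(t)|^2+(\nabla\cdot v_\ep(t))_+}{1+|x|^2}\Big\rVert_\infty .
\end{equation}
\end{defn}

The notion of solution is also that of \cite{CJT}. Both equations are tested against $C_c^\infty((0,+\infty)\times\Rd)$, and solutions belong to $AC^2_\loc([0,+\infty);\PP_2(\Rd))$. In \eqref{PDE}, the pressure $p$ is measurable, $p\in\partial f(\rho)$ holds almost everywhere, and $f^*(p)\in L^1_\loc([0,+\infty);W^{1,1}(\Rd))$. If $\partial f(0)$ is empty, as for the heat equation, then the inclusion means $p=-\infty$ on $\{\rho=0\}$, with $f^*(-\infty)=0$; see \cite[Lemma 5.6]{CJT}.

\begin{thm}[{\cite[Theorem 1.4]{CJT}}]\label{mainthm}
Let Assumptions E, V, M, and I hold, and let $\rho_\ep$ solve \eqref{PDEep} with well-prepared $\rho^0_\ep$ and $v_\ep$. Suppose that, for some $\theta\in(0,1)$,
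\begin{equation}\label{eq:rate}
\omega_\ep:=\ep^{\frac{\theta(r-d)}r}\delta(\ep)^{-\frac{r-\theta}r}\longrightarrow0\quad\text{as }\ep\to0 .
\end{equation}
Then there are a subsequence and a solution $\rho\in AC^2_\loc([0,+\infty);\PP_2(\Rd))$ of \eqref{PDE} with initial data $\rho^0$ such that, for every $t\ge0$, $\rho_\ep(t)\to\rho(t)$ in $W_1$ and weakly in $L^1(\Rd)$.
\end{thm}

\begin{rem}[Heavy-tailed mollifiers]
Assumption M admits $\vp=c(1+|x|^2)^{-r/2}$ with $\max\{d,2\}<r\le d+2$, for which $M_2(\vp_\ep*\rho_\ep)=+\infty$. The proof in the arXiv version of \cite{CJT} uses a bound on this moment (Lemma 3.4(ix) there), whose derivation requires $r>d+2$. Lemma \ref{lem:lower} avoids that bound, so the proof below covers the whole stated range of $r$.
\end{rem}

\subsection{Strategy}

The proof involves four quantities:
\begin{equation}\label{eq:variables}
\mu_\ep=\vp_\ep*\rho_\ep,\qquad q_\ep=f_\ep'(\mu_\ep),\qquad\zeta_\ep=P_\ep(\mu_\ep),\qquad j_\ep=\rho_\ep\nabla p_\ep ,
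\end{equation}
where $P_\ep(a)=af_\ep'(a)-f_\ep(a)$ is nondecreasing. We must show that the flux $j_\ep$ converges to $\nabla f^*(p)$ for some $p\in\partial f(\rho)$. As in \cite{CJT}, the dissipation of energy and entropy bounds $j_\ep$ in $L^1$ and shows that $\nabla\zeta_\ep=\mu_\ep\nabla q_\ep$ is weakly close to $j_\ep$. The simplification lies mainly in the two steps that follow.

The first is the compactness of $\zeta_\ep$. Let $K$ be the gradient of the fundamental solution of the Laplacian, so that $\zeta_\ep=K*\nabla\zeta_\ep$. By homogeneity, translating $K$ by $y$ changes it by $O(|y|^\theta)$ in $L^1_\loc$. This turns the weak closeness of $\nabla\zeta_\ep$ and $j_\ep$ into the formula
\begin{equation}\label{eq:idea}
\zeta_\ep=K*j_\ep+o(1)\quad\text{strongly in }L^1_\loc .
\end{equation}
Both the weak convergence of $\zeta_\ep$ to a limit $\zeta$ and a bound on its spatial translates can be read off from \eqref{eq:idea}. This replaces the Besov and fractional interpolation inequalities of \cite[Lemma A.9]{CJT} and the bootstrap of \cite[Lemma 5.4]{CJT}.

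The second is the identification of $\zeta$. Fix constants $a>0$ and $b\in\partial f(a)$. On the set $\{\rho<a\}$, monotonicity forces $\mu_\ep$ to exceed $\rho$ wherever $\zeta_\ep$ is noticeably larger than $f^*(b)$. But $\mu_\ep-\rho$ tends weakly to zero at each time, and $\zeta_\ep$ does not oscillate in space, so this happens only on a set of small measure. Hence $\zeta\le f^*(b)$ on $\{\rho<a\}$, and likewise $\zeta\ge f^*(b)$ on $\{\rho>a\}$. These inequalities give the duality relation, with $p$ an explicit function of $\rho+\zeta$. We never pass to the limit in an energy. Thus we need neither the $\dot H^{-1}$ energy densities, with their truncations and conjugates \cite[Section 3.3]{CJT}, nor lower semicontinuity for epi-convergent integrands \cite[Lemma A.8]{CJT}.

\subsection{Related work}

Lions and Mas-Gallic \cite{LM} treated the quadratic porous medium equation and found the entropy estimate used here. The quadratic case was developed further in \cite{CCP,BE,CEHT}, and Carrillo, Esposito, and Wu \cite{CEW} extended the method to energies that behave like $a^m$ with $m>1$. After \cite{CJT}, Carrillo, Esposito, Skrzeczkowski, and Wu \cite{CESW} treated the heat and fast diffusion equations with different regularizations. Rates of convergence in particular models appear in \cite{ABPR,CGS}, and numerical methods based on \eqref{PDEep} in \cite{CM}. We know of no proof of Theorem \ref{mainthm} for general $f$ other than the original one.

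Several ideas below come from \cite{CJT}: the choice of $\zeta_\ep$ as the unknown, the use of $\delta$ to bound $\mu_\ep$ and $\nabla q_\ep$ in $L^2$, and the pairing of $\mu_\ep$ with a bounded function of $\zeta_\ep$. Proposition \ref{prop:exchange} is their mollifier exchange estimate. We prove it by Jensen's inequality, in the spirit of the Cauchy-Schwarz argument of \cite[Lemma 4.2]{CESW}.

The other tools are classical. Recovering a pressure from its gradient by a singular kernel is standard for compressible fluids \cite{Lions}. The mollification in Proposition \ref{prop:monotone} is the mechanism behind \cite[Lemma 5.1]{Lions}, \cite{Moussa}, and \cite[Lemma A.10]{CJT}. Testing against points of a monotone graph, and parametrizing the graph by the sum of its coordinates, go back to Minty \cite{Minty}. Andreianov, Canc\`es, and Moussa \cite{ACM} use these two devices for degenerate parabolic equations. Their criterion asks for convergence of the product of the two variables, whereas we need no bound on $\mu_\ep\zeta_\ep$.

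\subsection{Organization of paper}

Section \ref{sec:prelim} lists the textbook facts we use and proves the estimate on $K$. Section \ref{sec:energy} contains two lemmas on the energy density, and Section \ref{sec:flow} the a priori bounds. Theorem \ref{mainthm} is proved in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The hypotheses of Theorem \ref{mainthm} are in force from now on. For $T>0$ and a ball $B\subset\Rd$, let $Q_T=(0,T)\times\Rd$ and $Q_{T,B}=(0,T)\times B$. Convolutions, gradients, and the norms $\norm{\cdot}_s$ refer to the space variable, and $u^y(t,x)=u(t,x+y)$. Constants $C$ may depend on $T$ and on the data, but not on $\ep$. Constants $C_B$ may also depend on the radius of $B$.

We take $\ep$ so small that $\delta\le1$ and $\omega_\ep\le1$. The second inequality says $\ep^{r-d}\le\delta^{(r-\theta)/\theta}$. Since $r>2\theta$, it follows that
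\begin{equation}\label{eq:small}
\ep^{r-d}\le\delta\le1 .
\end{equation}

\subsection{Optimal transport and weak compactness}

Let $W_1\le W_2$ be the Wasserstein distances on the set $\PP_2(\Rd)$ of probability measures with finite second moment. A curve $\rho$ is in $AC^2_\loc$ if $W_2(\rho(s),\rho(t))\le\int_s^tm$ for some $m\in L^2_\loc([0,+\infty))$ and all $s\le t$. We use three standard facts.
\begin{enumerate}[(a)]
\item The sets $\{M_2\le C\}$ are compact for $W_1$, and $W_2$ is lower semicontinuous under $W_1$ convergence \cite[Section 7.1]{AGS}.
\item If $w$ and $\nabla w$ are bounded and continuous, then every narrowly continuous curve of probability measures solving $\partial_t\rho+\nabla\cdot(\rho w)=0$ satisfies $\rho(t)=(X_t)_\#\rho(0)$, where $X_t$ is the flow of $w$ \cite[Proposition 8.1.8]{AGS}.
\item A bounded family in $L^1$ is weakly precompact if and only if it is uniformly integrable and tight. This is the Dunford-Pettis theorem \cite[Theorem 4.30]{Brezis}.
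\end{enumerate}

\subsection{Convex conjugate and Moreau-Yosida regularization}

For the following, see \cite{BC}. The conjugate $f^*(b)=\sup_{a\ge0}\{ab-f(a)\}$ is nondecreasing and has infimum $-f(0)=0$, so $f^*(b)\to0$ as $b\to-\infty$. We have $b\in\partial f(a)$ exactly when $f^*(b)=ab-f(a)$.

For $\gamma>0$, the function ${}^\gamma f(a)=\min_c\{f(c)+|a-c|^2/(2\gamma)\}$ is convex and $C^1$ on $\R$, and ${}^\gamma f\to f$ pointwise as $\gamma\to0$. The minimizer is $J_\gamma(a)$, where $J_\gamma=({\rm id}+\gamma\partial f)^{-1}:\R\to[0,+\infty)$ is $1$-Lipschitz. The derivative $({}^\gamma f)'(a)=(a-J_\gamma(a))/\gamma$ is $\gamma^{-1}$-Lipschitz. In particular, if $b\in\partial f(a)$, then
\begin{equation}\label{eq:prox}
J_\gamma(a+\gamma b)=a,\qquad({}^\gamma f)'(a+\gamma b)=b,\qquad{}^\gamma f(a+\gamma b)=f(a)+\frac\gamma2b^2 .
\end{equation}

\subsection{The Newtonian kernel}

Let $K(x)=x/(|S^{d-1}||x|^d)$, and write $K*j=\int K(\cdot-x)\cdot j(x)\,dx$ for a vector field $j$. As $K\in L^1+L^\infty$, the map $j\mapsto K*j$ is bounded from $L^1(\Rd)$ to $L^1(B)$. Since $\nabla\cdot K$ is the Dirac mass at the origin,
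\begin{equation}\label{eq:rep}
u=K*\nabla u
\end{equation}
for $u\in C_c^\infty(\Rd)$, and by density for all $u\in W^{1,1}(\Rd)$.

\begin{lem}[Translates of $K$]\label{lem:K}
For all $x,y\in\Rd$, $\norm{K(\cdot-x)-K(\cdot-y)}_{L^1(B)}\le C_B|x-y|^\theta$.
\end{lem}

\begin{proof}
Let $s=d/(d-1+\theta)$ and let $e$ be a unit vector. Then $K(\cdot-e)-K\in L^s(\Rd)$: its singularities have order $d-1<d/s$, and at infinity it decays with order at least $d>d/s$. By rotation and scaling, $\norm{K(\cdot-x)-K(\cdot-y)}_s=C|x-y|^{1-d+d/s}=C|x-y|^\theta$. Now apply H\"older's inequality on $B$.
\end{proof}

\section{Internal Energy and Pressure}\label{sec:energy}

\subsection{Regularized internal energy density}

We first transfer the coercivity of $f$ to $\F_\ep$.

\begin{lem}[Lower bound for $\F_\ep$]\label{lem:lower}
For all $\rho\in\PP_2(\Rd)$,
\[
\F_\ep(\rho)\ge\frac\delta2\norm{\vp_\ep*\rho}_2^2-C(1+M_2(\rho)).
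\]
\end{lem}

\begin{proof}
Let $a\ge0$ and $c=J_\delta(a)$. A convex function vanishing at $0$ is superadditive on $[0,+\infty)$, and $c=\min\{a,c\}+(c-a)_+$. Therefore
\[
{}^\delta f(a)\ge f(\min\{a,c\})+f((c-a)_+)+\frac{(c-a)_+^2}{2\delta}\ge f(\min\{a,c\})+{}^\delta f(0).
\]
Fix any pair $a_0,b_0$ with $b_0\in\partial f(a_0)$. By \eqref{eq:prox}, $J_\delta(0)\le a_0+|a_0+\delta b_0|\le C$. Hence $({}^\delta f)'\ge({}^\delta f)'(0)\ge-C/\delta$ on $[0,+\infty)$.

Now let $\mu=\vp_\ep*\rho$, $\tilde\mu=(\one_{\{|x|\le1\}}\vp_\ep)*\rho$, and $\nu=\min\{\tilde\mu,J_\delta(\tilde\mu)\}$. The two inequalities above give
\[
f_\ep(\mu)\ge\frac\delta2\mu^2+f(\nu)-\frac C\delta(\mu-\tilde\mu).
\]
By Assumption M and \eqref{eq:small}, $\int(\mu-\tilde\mu)=\int_{|x|>1}\vp_\ep\le C\ep^{r-d}\le C\delta$. Since $0\le\nu\le\tilde\mu$, we also have $\int(1+|x|^2)\nu\le3+2M_2(\rho)$. Integrate, and use \eqref{eq:coercive} together with $H(s)\le H(1)s$ for $s\ge1$.
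\end{proof}

\subsection{Duality}

The function $P_\ep(a)=af_\ep'(a)-f_\ep(a)=\int_0^asf_\ep''(s)\,ds$ is nonnegative and nondecreasing. Its counterpart for $f$ is the set
\[
G=\{(a,f^*(b)):a>0,\ b\in\partial f(a)\}.
\]

\begin{lem}[Approximation and maximality of $G$]\label{lem:graph}\
\begin{enumerate}[(i)]
\item For each $(a,z)\in G$ there are $a_\ep\to a$ such that $P_\ep(a_\ep)\to z$.
\item Let $\rho,\zeta:(0,+\infty)\times\Rd\to[0,+\infty)$ be measurable, and suppose that, for each $(a,z)\in G$,
\begin{equation}\label{eq:minty}
(\rho-a)(\zeta-z)\ge0\quad\text{almost everywhere.}
\end{equation}
Then there is a measurable $p$ with $p\in\partial f(\rho)$ and $f^*(p)=\zeta$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $z=f^*(b)$ with $b\in\partial f(a)$, and take $a_\ep=a+\delta b$, which is positive for small $\ep$. By \eqref{eq:prox} and ${}^\delta f(0)\to0$, we have $f_\ep'(a_\ep)\to b$ and $f_\ep(a_\ep)\to f(a)$. So $P_\ep(a_\ep)\to ab-f(a)=z$.

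(ii) Since $G$ has a countable dense subset, we may discard one null set and assume that \eqref{eq:minty} holds at every point for all $(a,z)\in G$. For $\tau\in\R$, let $a=a(\tau)=J_1(\tau)$ and $b=b(\tau)=\tau-a$, so that $b\in\partial f(a)$. Define
\[
\sigma(\tau)=a+f^*(b)=a(b+1)-f(a).
\]
This function is continuous, because $f(a)={}^1f(\tau)-b^2/2$. Fix $a_0\in(0,1]\cap\dom f$. From $a\ge0$ and the definition of $f^*$,
\[
a_0\tau-f(a_0)\le a+a_0b-f(a_0)\le\sigma(\tau)\le f^*(b+1)\le f^*(\tau+1).
\]
Thus $\sigma(-\infty)=0$ and $\sigma(+\infty)=+\infty$. For $s>0$, let $\tau(s)$ be the smallest solution of $\sigma(\tau)=s$. It is increasing in $s$, hence Borel.

At a point where $\rho+\zeta>0$, take $\tau=\tau(\rho+\zeta)$, $a=a(\tau)$, and $p=b(\tau)$. Here $a>0$, since $a=0$ would give $\sigma(\tau)=0$. So $(a,f^*(p))\in G$, and $\zeta-f^*(p)=a-\rho$ by the choice of $\tau$. Then \eqref{eq:minty} reads $-(\rho-a)^2\ge0$. Hence $\rho=a$, $\zeta=f^*(p)$, and $p\in\partial f(\rho)$.

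Where $\rho=\zeta=0$, let $p$ be a fixed element of $\partial f(0)$, or $-\infty$ if there is none. In both cases $f^*(p)=0$.
\end{proof}

\section{Properties of the \texorpdfstring{$\ep$}{epsilon} flow}\label{sec:flow}

\subsection{Regularity}

Fix $\ep$, and recall the notation \eqref{eq:variables}. By Assumption M, $\mu_\ep$ is continuous, and $\mu_\ep(t)$ and $\nabla\mu_\ep(t)$ are bounded in $L^1\cap L^\infty$ uniformly in $t$. The function $f_\ep'$ is nondecreasing and $(2/\delta)$-Lipschitz. So $q_\ep$ is bounded, continuous, and Lipschitz in space, and taking difference quotients in each coordinate gives
\begin{equation}\label{eq:gradq}
\frac\delta2|\nabla q_\ep|^2\le\nabla q_\ep\cdot\nabla\mu_\ep\quad\text{almost everywhere.}
\end{equation}
By the product rule applied to $\zeta_\ep=\mu_\ep q_\ep-f_\ep(\mu_\ep)$,
\begin{equation}\label{eq:gradzeta}
\nabla\zeta_\ep=\mu_\ep\nabla q_\ep,\qquad\zeta_\ep\in L^\infty([0,+\infty);W^{1,1}(\Rd)).
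\end{equation}

The velocity $w_\ep=-\nabla p_\ep-v_\ep=-(\nabla\vp_\ep)*q_\ep-v_\ep$ and its gradient are bounded and continuous. Its flow $X_t$ therefore consists of $C^1$ diffeomorphisms, and $\rho_\ep(t)=(X_t)_\#\rho^0_\ep$ by fact (b). In particular, $\rho_\ep(t)$ is a bounded, compactly supported density, and Liouville's formula gives
\begin{equation}\label{eq:liouville}
\rho_\ep(t,X_t(x))=\rho^0_\ep(x)\exp\Big(-\int_0^t(\nabla\cdot w_\ep)(s,X_s(x))\,ds\Big).
\end{equation}

\begin{rem}[Well-posedness]
Theorem \ref{mainthm} takes $\rho_\ep$ as given, but its existence and uniqueness follow from the usual argument for mean field equations \cite{Dobrushin}. For fixed $\ep$, the map $\rho\mapsto(\nabla\vp_\ep)*f_\ep'(\vp_\ep*\rho)$ is Lipschitz from $W_1$ to $L^\infty$, and its range is bounded in $W^{1,\infty}$. Substituting $\rho=(X_t)_\#\rho^0_\ep$ gives an ordinary differential equation for $X_t-{\rm id}$ in the Banach space $C_b(\Rd;\Rd)$ with a globally Lipschitz right-hand side.
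\end{rem}

\subsection{Dissipation properties}

One application of Gr\"onwall's lemma controls the energy, the entropy, and the second moment together.

\begin{prop}[A priori bounds]\label{prop:bounds}
For each $T>0$,
\[
\sup_{t\in[0,T]}\Big(M_2(\rho_\ep)+\int_\Rd\rho_\ep(\log\rho_\ep)_++\delta\norm{\mu_\ep}_2^2\Big)+\int_{Q_T}\Big(\rho_\ep|\nabla p_\ep|^2+\rho_\ep|v_\ep|^2+\delta|\nabla q_\ep|^2\Big)\le C .
\]
\end{prop}

\begin{proof}
Let $M(t)=1+M_2(\rho_\ep(t))$. The push-forward formula gives $\partial_t\mu_\ep=-(\nabla\vp_\ep)*(\rho_\ep w_\ep)\in L^1(Q_T)$. Using this, \eqref{eq:liouville}, and the oddness of $\nabla\vp_\ep$, we find that the following three quantities are absolutely continuous in time, with
\begin{align*}
\frac d{dt}\F_\ep(\rho_\ep)&=\int q_\ep\,\partial_t\mu_\ep=\int\rho_\ep w_\ep\cdot\nabla p_\ep,\\
\frac d{dt}\Ent(\rho_\ep)&=-\int\rho_\ep\nabla\cdot w_\ep=-\int\nabla\mu_\ep\cdot\nabla q_\ep+\int\rho_\ep\nabla\cdot v_\ep,\\
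\frac d{dt}M&=2\int\rho_\ep w_\ep\cdot x .
\end{align*}
For $a>0$, we have $-a\log a=a|x|^2+a\log(e^{-|x|^2}/a)\le a|x|^2+e^{-|x|^2}$. By this and Lemma \ref{lem:lower}, there is a constant $\Lambda$, independent of $\ep$, such that
\[
E:=\F_\ep(\rho_\ep)+\Ent(\rho_\ep)+\Lambda M\ge M+\int\rho_\ep(\log\rho_\ep)_++\frac\delta2\norm{\mu_\ep}_2^2 .
\]
Since $\rho^0_\ep$ converges in $W_2$, $M(0)$ is bounded. So \eqref{eq:data} bounds the sum of the nonnegative numbers $E(0)$ and $\int_0^TV_\ep$.

Add the three identities, with weight $\Lambda$ on the last. By \eqref{eq:gradq}, Young's inequality, and the bound $\int\rho_\ep(|v_\ep|^2+(\nabla\cdot v_\ep)_+)\le V_\ep M$,
\[
E'+\frac12\int\rho_\ep|\nabla p_\ep|^2+\frac\delta2\norm{\nabla q_\ep}_2^2\le C(1+V_\ep)M\le C(1+V_\ep)E .
\]
Gr\"onwall's lemma bounds $E$ on $[0,T]$, and integration in time gives the remaining bounds.
\end{proof}

\section{Convergence Proof}\label{sec:conv}

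\subsection{Mollifier exchange}

Suppressing the time variable, define $\pi_\ep(x,y)=\nabla q_\ep(x)\,\vp_\ep(x-y)\,\rho_\ep(y)$. This function is integrable on $\Rd\times\Rd$. By \eqref{eq:gradzeta} and the evenness of $\vp$, its marginals are the two fields we wish to compare:
\begin{equation}\label{eq:marginals}
\int\pi_\ep(x,y)\,dy=\nabla\zeta_\ep(x),\qquad\int\pi_\ep(x,y)\,dx=j_\ep(y).
\end{equation}

\begin{prop}[Mollifier exchange]\label{prop:exchange}
For $\alpha\in\{\theta,1\}$,
\[
\int_0^T\!\!\iint|x-y|^\alpha|\pi_\ep|\,dx\,dy\,dt\le C\omega_\ep .
\]
\end{prop}

\begin{proof}
Let $\beta=\alpha/r\in(0,\frac12)$. Assumption M gives $|x|^r\vp_\ep(x)\le C\ep^{r-d}$, and hence $|x|^\alpha\vp_\ep\le C\ep^{\beta(r-d)}\vp_\ep^{1-\beta}$. Jensen's inequality, for the probability densities $\rho_\ep$ and $\mu_\ep$ respectively, yields
\[
\int|x-y|^\alpha\vp_\ep(x-y)\rho_\ep(y)\,dy\le C\ep^{\beta(r-d)}\mu_\ep(x)^{1-\beta},\qquad\int\mu_\ep^{2-2\beta}\le\Big(\int\mu_\ep^2\Big)^{1-2\beta}.
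\]
By the Cauchy-Schwarz inequality and Proposition \ref{prop:bounds}, the integral in the statement is at most
\[
C\ep^{\beta(r-d)}\int_0^T\norm{\nabla q_\ep}_2\norm{\mu_\ep}_2^{1-2\beta}\,dt\le C\delta^{-1}(\ep^{r-d}\delta)^{\alpha/r}.
\]
This equals $C\omega_\ep$ for $\alpha=\theta$, and it is no larger for $\alpha=1$, by \eqref{eq:small}.
\end{proof}

\subsection{Compactness properties}

Subsequences are not relabeled. By a diagonal argument, they can be chosen to work for all $T$.

\begin{lem}[Compactness for the densities]\label{lem:rho}
There is $\rho\in AC^2_\loc([0,+\infty);\PP_2(\Rd))$ with $\rho(0)=\rho^0$ such that, along a subsequence, $\rho_\ep(t)\to\rho(t)$ in $W_1$ and weakly in $L^1(\Rd)$ for every $t\ge0$. Moreover, for $\nu\in\{\rho_\ep,\mu_\ep,\rho\}$, every measurable $u$, and every $k>1$,
\begin{equation}\label{eq:UI}
\int_{Q_T}\nu|u|\le k\norm u_{L^1(Q_T)}+\frac C{\log k}\int_0^T\norm{u(t)}_\infty\,dt .
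\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:bounds}, $m_\ep(t)=(\int\rho_\ep|w_\ep|^2\,dx)^{1/2}$ is bounded in $L^2(0,T)$, and we may assume it has a weak limit $m$. For $s\le t\le T$,
\[
W_2(\rho_\ep(s),\rho_\ep(t))\le\norm{X_t-X_s}_{L^2(\rho^0_\ep)}\le\int_s^tm_\ep\le C(t-s)^{1/2}.
\]
The second moments are bounded, so fact (a) and the Arzel\`a-Ascoli theorem give a subsequence with $\rho_\ep(t)\to\rho(t)$ in $W_1$ for all $t$. The limit satisfies $\rho(0)=\rho^0$ and $W_2(\rho(s),\rho(t))\le\int_s^tm$.

The entropy bound gives $\int(\rho_\ep(t)-k)_+\le C/\log k$ for $t\le T$. So $\rho_\ep(t)$ is uniformly integrable as well as tight, and by fact (c) it converges weakly in $L^1(\Rd)$. The same bound holds for $\mu_\ep(t)$ by Jensen's inequality, and for $\rho(t)$ by weak convergence, testing with $\one_{\{\rho(t)>k\}}$. Now \eqref{eq:UI} follows from $\nu\le k+(\nu-k)_+$.
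\end{proof}

The next lemma proves \eqref{eq:idea} and draws its consequences.

\begin{lem}[Compactness for $j_\ep$ and $\zeta_\ep$]\label{lem:zeta}
There is a nonnegative $\zeta\in L^1_\loc([0,+\infty);W^{1,1}(\Rd))$ such that, along a further subsequence and for all $T$ and $B$,
\[
j_\ep\rightharpoonup\nabla\zeta\ \text{ in }L^1(Q_T),\qquad\zeta_\ep\rightharpoonup\zeta\ \text{ in }L^1(Q_{T,B}).
\]
In addition, for all $y\in\Rd$,
\begin{equation}\label{eq:translate}
\norm{\zeta_\ep^y-\zeta_\ep}_{L^1(Q_{T,B})}\le C_B(|y|^\theta+\omega_\ep).
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, Proposition \ref{prop:bounds}, and \eqref{eq:UI}, we have, for measurable $A\subseteq Q_T$ and $k>1$,
\[
\int_{Q_T}(1+|x|)|j_\ep|\le C,\qquad\int_A|j_\ep|\le C\Big(\int_A\rho_\ep\Big)^{1/2}\le C\Big(k|A|+\frac1{\log k}\Big)^{1/2}.
\]
By fact (c), a subsequence of $j_\ep$ has a weak limit $j$ in $L^1(Q_T)$.

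From \eqref{eq:rep} and \eqref{eq:marginals},
\[
\zeta_\ep-K*j_\ep=\iint\big(K(\cdot-x)-K(\cdot-y)\big)\cdot\pi_\ep(x,y)\,dx\,dy .
\]
Lemma \ref{lem:K} and Proposition \ref{prop:exchange} with $\alpha=\theta$ therefore give
\begin{equation}\label{eq:potential}
\norm{\zeta_\ep-K*j_\ep}_{L^1(Q_{T,B})}\le C_B\,\omega_\ep .
\end{equation}
Bounded linear maps preserve weak convergence, so $\zeta_\ep\rightharpoonup\zeta:=K*j$ in $L^1(Q_{T,B})$, and $\zeta\ge0$. Lemma \ref{lem:K} also gives $\norm{(K*j_\ep)^y-K*j_\ep}_{L^1(Q_{T,B})}\le C_B|y|^\theta\norm{j_\ep}_{L^1(Q_T)}$. Together with \eqref{eq:potential} for the balls $B$ and $B+y$, this proves \eqref{eq:translate}.

It remains to show that $\nabla\zeta=j$ and $\zeta\in L^1(Q_T)$. For a vector field $g\in C_c^\infty([0,T]\times\Rd)$, \eqref{eq:marginals} and Proposition \ref{prop:exchange} with $\alpha=1$ give
\[
\Big|\int_{Q_T}\big(\zeta_\ep\nabla\cdot g+j_\ep\cdot g\big)\Big|=\Big|\int_0^T\!\!\iint\big(g(y)-g(x)\big)\cdot\pi_\ep\,dx\,dy\,dt\Big|\le C\omega_\ep\norm{\nabla g}_{L^\infty(Q_T)} .
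\]
Letting $\ep\to0$ shows that $\nabla\zeta=j$. Next, fix $\ep$ and take $g(x)=\chi(x/R)\,x$, where $\chi\in C_c^\infty(\Rd;[0,1])$ equals $1$ near the origin. As $R\to\infty$, $\nabla g$ stays bounded and $\nabla\cdot g\to d$ pointwise. By \eqref{eq:gradzeta} and dominated convergence,
\[
d\int_{Q_T}\zeta_\ep\le\int_{Q_T}|x||j_\ep|+C\omega_\ep\le C .
\]
Hence $\int_{Q_{T,B}}\zeta\le C$ for every ball $B$, and $\zeta\in L^1(Q_T)$.
\end{proof}

\subsection{Identifying the limit}

Let $\rho$ and $\zeta$ be the limits from Lemmas \ref{lem:rho} and \ref{lem:zeta}. We now verify the hypothesis of Lemma \ref{lem:graph}(ii).

\begin{prop}[Comparison with constants]\label{prop:monotone}
For each $(a,z)\in G$, we have $(\rho-a)(\zeta-z)\ge0$ almost everywhere.
\end{prop}

\begin{proof}
Fix a sign $\kappa\in\{1,-1\}$, a number $\lambda>0$, a time $T$, and a ball $B$. It suffices to prove that $\kappa(\zeta-z)\le0$ almost everywhere on
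\[
A=\{(t,x)\in Q_{T,B}:\kappa(a-\rho(t,x))>2\lambda\}.
\]
Take $a_\ep\to a$ with $z_\ep:=P_\ep(a_\ep)\to z$, as in Lemma \ref{lem:graph}(i), and set
\[
u_\ep=\one_A\min\big\{1,(\kappa(\zeta_\ep-z_\ep))_+\big\}.
\]
Since $P_\ep$ is nondecreasing, $\kappa(\mu_\ep-a_\ep)>0$ wherever $u_\ep>0$. Once $|a_\ep-a|<\lambda$, it follows that
\[
\lambda u_\ep\le\kappa(\mu_\ep-\rho)u_\ep .
\]
Let $\eta_h$ be a smooth, even probability density on $\Rd$, supported in $\{|y|\le h\}$. Integrate the last inequality, and on the right-hand side write $u_\ep=\eta_h*u_\ep+(u_\ep-\eta_h*u_\ep)$. In the first term, move the convolution to $\mu_\ep-\rho$. In the second, use \eqref{eq:UI}. Since $0\le u_\ep\le\one_A$, we obtain
\begin{equation}\label{eq:three}
\lambda\int_Au_\ep\le\int_A|\eta_h*(\mu_\ep-\rho)|+2k\norm{u_\ep-\eta_h*u_\ep}_{L^1(Q_T)}+\frac C{\log k}.
\end{equation}

As $\ep\to0$, we have $\eta_h*\vp_\ep\to\eta_h$ uniformly. So $\eta_h*\mu_\ep=(\eta_h*\vp_\ep)*\rho_\ep$ converges to $\eta_h*\rho$ at every $(t,x)$, and it is bounded by $\norm{\eta_h}_\infty$. The first term on the right of \eqref{eq:three} thus tends to zero. For the second, note that $|u_\ep^y-u_\ep|\le|\one_A^y-\one_A|+\one_A|\zeta_\ep^y-\zeta_\ep|$. By \eqref{eq:translate},
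\[
\norm{u_\ep-\eta_h*u_\ep}_{L^1(Q_T)}\le\sup_{|y|\le h}\norm{\one_A^y-\one_A}_{L^1(Q_T)}+C_B(h^\theta+\omega_\ep),
\]
and the supremum tends to zero with $h$ because translation is continuous in $L^1$. Sending $\ep\to0$, then $h\to0$, then $k\to\infty$ in \eqref{eq:three}, we conclude that $\int_Au_\ep\to0$.

Hence $(\kappa(\zeta_\ep-z_\ep))_+\to0$ in measure on $A$. The weakly convergent sequence $\zeta_\ep$ is uniformly integrable on $A$ by fact (c), so Vitali's theorem upgrades this to convergence in $L^1(A)$. The weak limit $\kappa(\zeta-z)$ of $\kappa(\zeta_\ep-z_\ep)$ is therefore nonpositive almost everywhere on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Lemma \ref{lem:rho} gives the convergence of $\rho_\ep(t)$, the absolute continuity of $\rho$, and the initial condition. Proposition \ref{prop:monotone} and Lemma \ref{lem:graph}(ii) give a measurable $p$ with $p\in\partial f(\rho)$ and $f^*(p)=\zeta$ almost everywhere. By Lemma \ref{lem:zeta}, $f^*(p)\in L^1_\loc([0,+\infty);W^{1,1}(\Rd))$.

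For $\psi\in C_c^\infty(Q_T)$, the weak form of \eqref{PDEep} can be written as
\[
\int_{Q_T}\rho_\ep(\partial_t\psi-v\cdot\nabla\psi)-\int_{Q_T}j_\ep\cdot\nabla\psi=\int_{Q_T}\rho_\ep(v_\ep-v)\cdot\nabla\psi .
\]
The function $(v_\ep-v)\cdot\nabla\psi$ tends to zero in $L^1(Q_T)$. It is bounded in $L^1((0,T);L^\infty(\Rd))$, by Assumption V and the bound on $\int_0^TV_\ep$. So the right-hand side tends to zero by \eqref{eq:UI}, letting $\ep\to0$ and then $k\to\infty$.

On the left, $\partial_t\psi-v\cdot\nabla\psi$ belongs to $L^1((0,T);L^\infty(\Rd))$. The first integral therefore converges, by the weak $L^1$ convergence of $\rho_\ep(t)$ and dominated convergence in time. The second converges because $j_\ep\rightharpoonup\nabla f^*(p)$. In the limit,
\[
\int_{Q_T}\Big(\rho\,\partial_t\psi-(\nabla f^*(p)+\rho v)\cdot\nabla\psi\Big)=0 .
\]
As $T$ and $\psi$ were arbitrary, $\rho$ solves \eqref{PDE}.
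\end{proof}

\end{document}
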